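\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\calC}{\mathcal C}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calG}{\mathcal G}
\newcommand{\LL}{\mathsf L}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

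\title[The traveling salesman problem for surfaces]{Intractability of the Analyst's Traveling Salesman Problem for Lipschitz surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A75; Secondary 68Q17}
\keywords{Analyst's traveling salesman theorem, Lipschitz images, $m$-rectifiable measures, Jones functions, hardness of approximation}

\begin{document}

\begin{abstract}
The theorems of Jones, Okikiolu, and Schul use an explicit sum to decide whether a set lies on a Lipschitz curve, and they lead to characterizations of $1$-rectifiable measures. A long-standing problem asks for an analogue for Lipschitz images of $[0,1]^m$ with $m\ge2$. We show that, under standard hypotheses of complexity theory, no analogue can be efficiently computable. For all $m\ge 2$, $L\ge10$, and $0<\eta<1$, it is NP-hard to distinguish finite subsets of the unit ball of Hilbert space that lie in one $10$-Lipschitz image of $[0,1]^m$ from those that have at most a fraction $\eta$ of their points in any $L$-Lipschitz image. Under the Exponential Time Hypothesis, polynomial time does not suffice in $\rr^{m+4}$ either. In particular, this applies to surfaces in $\rr^6$.
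\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $H$ denote $\rr^n$ or the Hilbert space $\ell^2$. Following Federer \cite{F69}, a measure on $H$ is called \emph{$m$-rectifiable} if countably many Lipschitz images of $[0,1]^m$ carry all of its mass. To recognize such measures, one first wants to recognize the subsets of a single image.

\begin{definition}[Covering constant]
For $E\subset H$ and an integer $m\ge1$, let
\[\LL_m(E):=\inf\{\Lip f:\ f:[0,1]^m\to H,\ E\subset f([0,1]^m)\}\in[0,\infty].\]
\end{definition}

\begin{problem}[Analyst's Traveling Salesman Problem in dimension $m$]\label{prob}
Find an explicit quantity $J(E)$ that is finite exactly when $\LL_m(E)$ is finite, and that bounds $\LL_m(E)$ from above and below.
\end{problem}

For $m=1$ the problem was solved by Jones \cite{J90} in $\rr^2$, by Okikiolu \cite{O92} in $\rr^n$, and by Schul \cite{S07} in $\ell^2$. The answer is
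\[\LL_1(E)\approx \diam E+\sum_Q\beta_E(Q)^2\diam Q,\]
where $Q$ runs over a multiresolution family of windows and $\beta_E(Q)$ is the relative width of the thinnest tube containing $E\cap Q$. Versions of this sum that are weighted by a measure $\mu$ are called Jones functions. They identify the $1$-rectifiable part of a Radon measure on $\rr^n$ by work of Badger and Schul \cite{BS17}, and of a pointwise doubling measure on $\ell^2$ by work of Naples \cite{N20}. See \cite{BLZ23} for Carnot groups.

For $2\le m<\dim H$, the corresponding questions about sets and measures are posed in Badger's survey \cite[\S3]{B19}; see \cite{B26} for a recent account. Sufficient conditions for a set to lie in a Lipschitz image were given by David and Toro \cite{DT12}, Balka and Keleti \cite{BK24}, and Badger and Schul \cite{BS25}. The higher dimensional traveling salesman theorem of Azzam and Schul \cite{AS18} compares sums of beta numbers with Hausdorff measure and a flatness term. It does not estimate $\LL_m$.

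The word ``explicit'' matters in Problem \ref{prob}, since otherwise $J=\LL_m$ is a solution. A modest requirement is that, on a finite set, $J$ can be evaluated within a constant factor in polynomial time. For $m=1$ this is possible, because the length of a minimum spanning tree is within a factor $2$ of $\LL_1(E)$. Even the curve in Jones' theorem can be built in polynomial time \cite{RV22}. The requirement puts no restriction on the shape of a formula. It allows sums over cubes of beta numbers, densities, and transport distances, multiple integrals such as Menger curvature, stopping time constructions, and nonlocal quantities given by linear programs of polynomial size.

We show that for $m\ge2$ no such quantity solves Problem \ref{prob} in $\ell^2$ unless $\mathrm P=\mathrm{NP}$, and none solves it in $\rr^{m+4}$ unless the Exponential Time Hypothesis fails.

\subsection{Preliminaries}
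The input to an algorithm will be a nonempty finite set $E$ in the unit ball of $H$, given as a list of finitely supported rational vectors. We write $N$ for the length of the input in bits and $\mu_E$ for the uniform probability measure on $E$. By orthogonal projection, none of the notions below changes when the ambient space is enlarged.

\begin{definition}[Coverable and elusive sets]
Let $m\ge 2$, $L\ge10$, and $0<\eta<1$. We call $E$ \emph{coverable} if $\LL_m(E)\le10$. We call $E$ \emph{$(L,\eta)$-elusive} if
\[\mu_E\big(f([0,1]^m)\big)\le\eta\quad\text{for every $L$-Lipschitz map }f:[0,1]^m\to H.\]
\end{definition}

An algorithm \emph{distinguishes} these classes if it accepts every coverable set and rejects every elusive set. It may do anything on other sets.

\begin{mainthm}[Hardness in Hilbert space]\label{thm:A}
For all $m\ge2$, $L\ge10$, and $0<\eta<1$, it is NP-hard to distinguish coverable from $(L,\eta)$-elusive subsets of $\ell^2$.
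\end{mainthm}

The Exponential Time Hypothesis (ETH) of Impagliazzo and Paturi \cite{IP01} asserts that satisfiability of $3$-CNF formulas needs time exponential in the number of variables. By \cite{IPZ01}, it implies that formulas with $\nu$ clauses cannot be decided in time $2^{o(\nu)}$.

\begin{mainthm}[Hardness in Euclidean space]\label{thm:B}
Assume ETH. Let $m\ge2$, $n\ge m+4$, $L\ge10$, and $0<\eta<1$. No polynomial time algorithm distinguishes coverable from $(L,\eta)$-elusive subsets of $\rr^n$. More precisely, put $d=n-m+1$. No algorithm does so in time $\exp(O((\log N)^a))$ if $1\le a<d(d-1)/(4d-2)$.
\end{mainthm}

Since $L$ and $\eta$ are arbitrary, these theorems exclude more than linear two-sided bounds. Call a nonnegative function \emph{efficient} if, on inputs as above, it can be computed within a fixed multiplicative constant in polynomial time.

\begin{mainthm}[No efficient traveling salesman theorem]\label{thm:C}
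Let $m\ge2$. Suppose that $H=\ell^2$ and $\mathrm P\ne\mathrm{NP}$, or that $H=\rr^n$ with $n\ge m+4$ and ETH holds. Then none of the following exists.
\begin{enumerate}
\item An efficient function $J(E)$ that is bounded on a family of inputs if and only if $\LL_m$ is bounded on that family.
\item A function $J$ from compact subsets of $H$ to $[0,\infty]$, efficient on finite sets, such that
\[J(E)<\infty\iff E\text{ lies in a Lipschitz image of }[0,1]^m,\]
and such that for some $C$ we have $J(\lambda E)\le C\lambda J(F)$ whenever $E\subset F$ and $\lambda>0$, and $J(\bigcup_1^\infty E_i)\le C\sum_1^\infty J(E_i)$ whenever every $E_i$ contains $0$ and the union is compact.
\item An efficient Jones function $J(\mu_E,x)$, $x\in E$, with these two properties.
\begin{enumerate}
\item For each $L$ there is $A$ such that $\LL_m(E)\le L$ implies $\mu_E\{J\le A\}\ge1/2$.
\item For each $A$ there are $L$ and $\eta$ such that $\mu_E\{J\le A\}\ge1/2$ implies that $E$ is not $(L,\eta)$-elusive.
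\end{enumerate}
\end{enumerate}
\end{mainthm}

The two inequalities in (2) hold for Jones' sum and for $\LL_m$ itself. Some hypothesis from complexity theory is unavoidable: if $\mathrm P=\mathrm{NP}$, then $\LL_m$ is efficient (Remark \ref{rem:NP}). Our results leave open the codimensions $1\le n-m\le3$. They also do not exclude pointwise criteria for $m$-rectifiability that come with no uniform bounds.

Hardness of approximation is known for other Lipschitz problems, notably the least distortion of an embedding into $\rr^m$, by Matou\v sek and Sidiropoulos \cite{MS10}, and the least Lipschitz constant of a map of nonzero degree to a sphere, by Brady, Guth, and Manin \cite{BGM20}. In those problems the maps are constrained by a bi-Lipschitz condition or by topology. A map that merely covers $E$ is free to fold, to collapse, and to visit the parts of $E$ in any order. We will use a large number of scales to force such a map to be rigid at one of them. At that scale it has to solve the following combinatorial problem.

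\begin{definition}[Switchboard]
Let $d\ge2$. A \emph{switchboard} in $\rr^d$ consists of a set $\calS$ of $S\ge1$ \emph{wires}, integers $\rho,R,W$ with $8\le\rho\le R\le W/9$ and $S\mid W$, and, for each wire $i$, a \emph{position} $\zeta_i\in\zz^d$, an \emph{entrance} $\alpha_i\in\rho\zz^d$, and an \emph{exit} $\beta_i\in\rho\zz^d$. The wires with a given position form a \emph{junction}. We require the following.
\begin{enumerate}
\item[(S1)] $|\zeta_i|\le\rho/8$, $|\alpha_i|\le R$, and $|\beta_i|\le R$.
\item[(S2)] Distinct wires in one junction have distinct entrances and distinct exits.
\item[(S3)] If $\zeta_i\ne\zeta_j$ and $0\le\tau\le1$, then
\[|\zeta_i-\zeta_j+\tau(\alpha_i-\alpha_j)|\ge1\quad\text{and}\quad|\zeta_i-\zeta_j+\tau(\beta_i-\beta_j)|\ge1.\]
\end{enumerate}
The switchboard is \emph{short} if there is a permutation $\pi$ of $\calS$, preserving every junction, such that the triples $(\zeta_i,\alpha_i,\beta_{\pi(i)})$ lie on a closed tour of length at most $W$ in the norm $|\zeta|+|\alpha|+|\beta|$.

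A set $\Pi$ of pairs $(\alpha,\beta)$ \emph{serves} the wire $i$ if $(\alpha_i,\beta_j)\in\Pi$ for some $j$ in the junction of $i$. The switchboard is \emph{$(\Gamma,\epsilon)$-tangled} if every set of at most $\Gamma W/\rho$ pairs fails to serve at least $\epsilon S$ wires.
\end{definition}

The next theorem is the geometric core of the paper. It is unconditional, and its constants do not depend on $d$.

\begin{mainthm}[From switchboards to sets]\label{thm:D}
For each $m\ge2$ there are constants $C_m$ and $h_m$ with the following property. Given a switchboard in $\rr^d$ and an integer $h\ge h_m$ divisible by $4$, put $K=R^2h^{16}$. In time $d^{C_m}(KW)^{C_mK}$ one can write down a finite set $E$ in the unit ball of $\rr^{m-1+d}$ such that the following hold.
\begin{enumerate}
\item \emph{(Necessary condition)} If the switchboard is $(\Gamma,\epsilon)$-tangled, $L\ge1$, and $f$ is $L$-Lipschitz, then
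\[\mu_E\big(f([0,1]^m)\big)\le C_mL^m\Big(\frac1\Gamma+\frac1{\epsilon\sqrt h}\Big).\]
\item \emph{(Sufficient condition)} If the switchboard is short, then $\LL_m(E)\le10$.
\end{enumerate}
\end{mainthm}

Here is the idea when $m=2$. We draw the wires as nearly parallel graphs that meet at their junctions, replace each of them by small copies of the whole picture, and repeat $K$ times. A good parameterization sends rows of the square along wires, and neighboring rows to nearby wires. It therefore has to decide how to continue the wires through each junction. Conversely, let $f$ be any Lipschitz map. At one of the $K$ scales, the direction of the rows is nearly constant and only a fraction $O(1/K)$ of the square is mapped into the gaps between wires. Then few rows can jump between junctions, while each pair (entrance, exit) followed by rows uses a definite area. So few pairs are used.

Two classical ideas enter this argument. The choice of a scale at which $f$ is nearly affine is quantitative differentiation, as in Dorronsoro's theorem \cite{D85}. Lower bounds from disjoint ``moats'' are standard for tours and matchings \cite{JP95}. From complexity theory we use the PCP theorem of Moshkovitz and Raz \cite{MR10} and the set cover reduction of Lund and Yannakakis \cite{LY94}. We also use Kirszbraun's theorem \cite[2.10.43]{F69}: a Lipschitz map from a subset of $\rr^m$ to $H$ extends to $\rr^m$ with the same constant.

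\subsection{Outline}
We construct the set of Theorem \ref{thm:D} in Section \ref{sec:construction}. Sections \ref{sec:necessary} and \ref{sec:sufficient} establish its two properties. Theorems \ref{thm:A} and \ref{thm:B} follow in Section \ref{sec:AB}, and Theorem \ref{thm:C} in Section \ref{sec:C}. The appendix derives the fact about hitting sets that we need.

\section{A finite set built from a switchboard}\label{sec:construction}

In Sections \ref{sec:construction}--\ref{sec:sufficient} we fix a switchboard and take $h$ large in terms of $m$. Constants implied by $\lesssim$ depend only on $m$. Set
\begin{gather*}
K=R^2h^{16},\qquad \ell=R^2h^{12},\qquad B=K^3W,\qquad \Lambda=B^2S,\\
\lambda_k=\Lambda^{K-k}\quad(0\le k\le K),\qquad s=KWB^2\lambda_1,\qquad \delta=\frac S{KWB^2}.
\end{gather*}
Then $4\ell\mid K$, $64\mid\Lambda$, and $1/\delta$ is an integer. The choice of $\ell$ is governed by
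\begin{equation}\label{eq:balance}
\frac\ell K=\frac{R\sqrt K}{\ell}=h^{-4}.
\end{equation}
We identify $\rr^2$ with the first two coordinates of $\rr^d$. Points of $\rr^{m-1+d}$ are written $(t,z,y)\in\rr\times\rr^{m-2}\times\rr^d$, and we call $t$ the time. When $m=2$, every reference to $z$ should be ignored.

Let $\calW=\{0,\dots,B-1\}^2\times\calS$, so $\#\calW=\Lambda$. An element $w=(c,i)\in\calW$ is a \emph{strand}, and $c$ is its \emph{copy}. Its junction, entrance, and exit are those of the wire $i$. With $\chi(t)=\max\{0,1-\dist(t,4\ell\zz)/\ell\}$, define
\begin{equation}\label{eq:phi}
\varphi_w(t)=Wc+\zeta_i+\chi(t)\alpha_i+\chi(t-2\ell)\beta_i .
\end{equation}
This function has period $4\ell$, is $(R/\ell)$-Lipschitz, and satisfies $|\varphi_w|\le2BW$. On each interval $[j\ell,(j+1)\ell]$, one of $\chi(t)$ and $\chi(t-2\ell)$ vanishes, and the other is affine and at least $\dist(t,\ell\zz)/\ell$.

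\begin{lemma}[Separation of strands]\label{lem:strands}
The distance $|\varphi_w(t)-\varphi_{w'}(t)|$ is at least
\begin{enumerate}
\item[(a)] $W/2$, if $w$ and $w'$ have different copies;
\item[(b)] $1$, if they have different copies or junctions;
\item[(c)] $\rho/4$, if they have different copies or entrances and $\dist(t,4\ell\zz)\le\ell/2$;
\item[(d)] $\rho/4$, if they have different copies or exits and $\dist(t,2\ell+4\ell\zz)\le\ell/2$;
\item[(e)] $\dist(t,\ell\zz)/\ell$, if $w\ne w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Strands in different copies are at least $W-2(R+\rho/8)\ge W/2$ apart. Within one copy, (b) is (S3). In (c) and (d) the nonzero factor $\chi$ is at least $1/2$, so the distance is at least $\rho/2-\rho/4$. Part (e) follows from (b) and (S2).
\end{proof}

For a word $u=(w_1,\dots,w_k)\in\calW^k$ with $0\le k\le K$, let
\[\Phi_u(t)=\sum_{j=1}^k\lambda_j\varphi_{w_j}(t/\lambda_j).\]
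It is affine on each \emph{interval of level $k$}, that is, between consecutive points of $\ell\lambda_k\zz$. We write $\mathbf w|k$ for the first $k$ letters of $\mathbf w\in\calW^K$. To give each word the correct weight we add a fine planar grid,
\[\calG=\delta\{0,1,\dots,KWB/S-1\}^2,\qquad \delta\,\#\calG=KW/S .\]
Since $|b|\le2/B$ for $b\in\calG$, we have
\begin{equation}\label{eq:tail}
\sum_{j>k}\lambda_j\sup|\varphi_{w_j}|+|b|\le\frac{4BW\lambda_k}\Lambda+\frac2B\le6K^{-3}\lambda_k\qquad(1\le k\le K).
\end{equation}

An \emph{index} is a tuple $\iota=(t,z,\mathbf w,b)$ with $(t,z)\in(\delta\zz\cap[0,s))^{m-1}$, $\mathbf w\in\calW^K$, and $b\in\calG$. Its point is
\[p(\iota)=(t,z,\Phi_{\mathbf w}(t)+b).\]
The number of indices with prescribed $t$, $z$, $\mathbf w|(k-1)$, and copy of $w_k$ is
\begin{equation}\label{eq:count}
S\Lambda^{K-k}\#\calG=KW\lambda_k/\delta .
\end{equation}
Taking $k=1$ shows that there are $(s/\delta)^m$ indices in all. Let $\PP$ be the uniform probability on them. We \emph{retain} an index if
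\begin{equation}\label{eq:retain}
\dist(t,\ell\lambda_k\zz)\ge\frac{\ell\lambda_k}{16K}\quad\text{and}\quad|\Phi'_{\mathbf w|k}(t)|\le1\qquad\text{for all }1\le k\le K,
\end{equation}
where derivatives are taken from the right. Finally, set
\[E^*=\{p(\iota):\iota\text{ is retained}\},\qquad E=(ms)^{-1}E^*.\]
Each point $(t,z,y)$ of $E^*$ has $|y|\le s$, so $E$ lies in the unit ball. All coordinates of $E^*$ belong to $(\delta/\ell)\zz$, and $s/\delta\le(KW)^{O(K)}$. Listing the indices therefore produces $E$ in the time stated in Theorem \ref{thm:D}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item At least half of the indices are retained.
\item If $u,u'\in\calW^k$ are distinct and $\dist(t,\ell\lambda_j\zz)\ge\ell\lambda_j/(32K)$ for $1\le j\le k$, then $|\Phi_u(t)-\Phi_{u'}(t)|\ge\lambda_k/(64K)$.
\item The points of distinct retained indices are at least $\delta$ apart.
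\end{enumerate}
\end{lemma}

\begin{proof}
For each $k$, the first condition in \eqref{eq:retain} fails with probability at most $1/(8K)+\delta/\ell\le1/(4K)$. Now fix $\mathbf w$. An interval of level $k-1$ is a union of periods of $\varphi_{w_k}(\cdot/\lambda_k)$, and so is $[0,s)$. Hence $\Phi'_{\mathbf w|k}(t)$ is a martingale in $k$, starting at $0$, whose increments have norm at most $R/\ell$. By Kolmogorov's maximal inequality, the second condition fails for some $k$ with probability at most $KR^2/\ell^2=h^{-8}$. This proves (1).

If $u$ and $u'$ first differ in place $j$, then Lemma \ref{lem:strands}(e) and \eqref{eq:tail} give
\[|\Phi_u(t)-\Phi_{u'}(t)|\ge\lambda_j/(32K)-12K^{-3}\lambda_j,\]
which proves (2). Part (3) is clear if the indices have different $(t,z)$ or the same word. Otherwise, by (2), their points are at least $1/(64K)-4/B\ge\delta$ apart.
\end{proof}

\section{Necessary condition for covering}\label{sec:necessary}

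In this section we prove Theorem \ref{thm:D}(1). Suppose that the switchboard is $(\Gamma,\epsilon)$-tangled. After rescaling, we have a $1$-Lipschitz map $f$ on the cube $Q_0$ of side $mLs$ centered at $0$. Let $F$ be the set of retained indices whose points lie in $f(Q_0)$. By Lemma \ref{lem:basic}, it suffices to show that
\begin{equation}\label{eq:goal}
\PP(F)\lesssim L^m\Big(\frac1\Gamma+\frac1{\epsilon\sqrt h}\Big).
\end{equation}

By Kirszbraun's theorem we may extend $f$ to a $1$-Lipschitz map on $\rr^m$ with $f(x)=f(0)$ for $|x|\ge m^{3/2}Ls$. Let $\mathbb B$ be the ball of radius $2m^{3/2}Ls$ about $0$, and let $V=|\mathbb B|\lesssim L^ms^m$ be its volume. Write $g$ for the $t$-component of $f$, and $G:\rr^m\to\rr^{m-1}$ for its $(t,z)$-component.

For each $\iota\in F$, choose a preimage of $p(\iota)$ in $Q_0$ and take the open ball of radius $\delta/2$ about it. These balls are disjoint by Lemma \ref{lem:basic}(3). Let $\Omega$ be their union. The \emph{index of} a point $x\in\Omega$ is the index of the ball containing it. If $F'\subset F$, then
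\begin{equation}\label{eq:volume}
\PP(F')\lesssim s^{-m}\,\big|\{x\in\Omega:\text{the index of $x$ is in }F'\}\big|.
\end{equation}

\subsection{Choice of a scale}
We consider three sequences with bounded sums. First, let
\[\Delta(t,z,y)=\min_{\mathbf w\in\calW^K}|y-\Phi_{\mathbf w}(t)|,\qquad Z_k=\{x\in\mathbb B:\lambda_k/8\le\Delta(f(x))\le W\lambda_k\}.\]
The \emph{moats} $Z_k$ are disjoint because $\Lambda>8W$. Thus $\sum_k|Z_k|\le V$.

Second, let $G_k$ be the convolution of $G$ with the Gaussian density of covariance $\lambda_k^2I$. Then $|G-G_k|\le\sqrt m\,\lambda_k$ and $\Lip(DG_k)\lesssim1/\lambda_k$. The Fourier transforms of these densities take values in $[0,1]$ and increase with $k$. By Plancherel's theorem,
\[\sum_{k=1}^K\|DG_k-DG_{k-1}\|_2^2\le\|DG\|_2^2\lesssim V.\]

Third, a \emph{cell of level $k$} is the set of all indices, retained or not, for which $\mathbf w|(k-1)$ and the copy of $w_k$ are prescribed and $(t,z)$ lies in a prescribed half-open cube of the grid $4\ell\lambda_k\zz^{m-1}$. The cells of level $k+1$ refine those of level $k$. If $F_k$ is the conditional expectation of $\mathbf 1_F$ given the cell of level $k$, then $\sum_{k<K}\EE|F_{k+1}-F_k|^2\le1$.

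It follows that there is $k\in\{1,\dots,K-1\}$ with
\begin{equation}\label{eq:scale}
|Z_k|\lesssim V/K,\qquad\|DG_k-DG_{k-1}\|_2^2\lesssim V/K,\qquad\EE|F_{k+1}-F_k|^2\lesssim1/K .
\end{equation}
Fix this $k$ and write $Z=Z_k$. \emph{For the rest of the section we measure lengths, in both the domain and the target, in units of $\lambda_k$.} Thus $\lambda_k=1$ and $\lambda_{k-1}=\Lambda$, and $s$, $\delta$, $V$, and the graphs of the $\Phi_u$ are rescaled accordingly. The functions $\varphi_w$ and the numbers $\rho,R,W,K,\ell,B$ are unchanged.

Partition $\rr^m$ into cubes of side $K^2W$, and let $\calQ$ be the family of those that meet $\Omega$. For $Q\in\calQ$ we have $\diam3Q\le B$ and $3Q\subset\mathbb B$. Let $A_Q$ be the value of $DG_{k-1}$ at the center of $Q$, and let $e_Q\in\rr^m$ be its first row. On $3Q$,
\[|DG_k-A_Q|\le\omega:=|DG_k-DG_{k-1}|+1/K.\]
Hence, for $x,x'\in3Q$,
\begin{equation}\label{eq:affine}
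|G(x')-G(x)-A_Q(x'-x)|\le\int_{[x,x']}\omega\,d\calH^1+2\sqrt m .
\end{equation}
By \eqref{eq:scale} and the Cauchy--Schwarz inequality, $\int_{\mathbb B}\omega\lesssim V/\sqrt K$. Suppose that for each $Q$ we are given a segment $\sigma_Q$ of length at most $r$ with $2Q+\sigma_Q\subset3Q$. Fubini's theorem and the bounded overlap of the cubes $3Q$ give
\begin{equation}\label{eq:fubini}
\sum_Q\int_{2Q}\calH^1\big((x+\sigma_Q)\cap Z\big)\,dx\lesssim\frac{rV}K,\qquad
\sum_Q\int_{2Q}\int_{x+\sigma_Q}\omega\,d\calH^1\,dx\lesssim\frac{rV}{\sqrt K}.
\end{equation}

\subsection{Crossing the moat}
For $Q\in\calQ$, choose a point of $\Omega\cap Q$, and let $u_Q$ be the first $k-1$ letters of the word of its index. For $x\in3Q$ with $f(x)=(t,z,y)$, and for $w\in\calW$, put
\[\Delta_w(x)=|y-\Phi_{u_Q}(t)-\varphi_w(t)|.\]
We say that $x$ is \emph{near} $w$ if $\Delta_w(x)\le1/4$. The cube $Q$ will always be clear from the context.

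\begin{lemma}\label{lem:moat}
Let $Q\in\calQ$.
\begin{enumerate}
\item If $x\in\Omega\cap Q$ has an index with word $\mathbf w$, then $\mathbf w|(k-1)=u_Q$ and $\Delta_{w_k}(x)\le1/5$.
\item Suppose that a polygonal path in $3Q$ meets $\Omega\cap Q$ and spends length less than $1/60$ in $Z$. Then each of its points is near some strand.
\item Let $x,x'\in3Q$ and $1\le r\le W$. Suppose that $\calW$ is divided into classes so that strands of different classes are at least $r$ apart at every time in $g([x,x'])$. If $x$ and $x'$ are near strands of different classes, then $\calH^1([x,x']\cap Z)\ge r/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_0=(t_0,z_0,y_0)\in E^*$ be the point of the index used to define $u=u_Q$. Let $O$ be the ball of radius $2B$ about $p_0$. It contains $f(3Q)$, and it contains the point of the index of every $x\in\Omega\cap Q$. Since $2B\le\ell\Lambda/(32K)$, condition \eqref{eq:retain} shows that $\Phi_u$ is affine with slope at most $1$ on $[t_0-2B,t_0+2B]$, and that Lemma \ref{lem:basic}(2) applies on this interval to words of length $k-1$. In particular, $|y-\Phi_u(t)-\varphi_w(t)|$ is $3$-Lipschitz on $O$, and $\Delta_w$ is $3$-Lipschitz on $3Q$.

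Suppose that $(t,z,y)\in O$ and $|y-\Phi_{\mathbf w}(t)|\le1$ for some $\mathbf w\in\calW^K$. Put $u'=\mathbf w|(k-1)$. By \eqref{eq:tail}, both $|y-\Phi_{u'}(t)|$ and $|y_0-\Phi_u(t_0)|$ are at most $3BW$. Therefore
\[|\Phi_{u'}(t)-\Phi_u(t)|\le6BW+4B<\Lambda/(64K),\]
and so $u'=u$. With \eqref{eq:tail} this proves (1), since $6K^{-3}+3\delta/2\le1/5$.

Let $\Delta_*=\min_w\Delta_w$. The preceding paragraph also shows that $\Delta(f(x))<1/8$ implies $\Delta_*(x)<1/8+6K^{-3}<1/5$. In addition, $\Delta(f(x))\le\Delta_*(x)+6K^{-3}$. Hence
\begin{equation}\label{eq:inmoat}
\{x\in3Q:1/5\le\Delta_*(x)\le W/2\}\subset Z.
\end{equation}
The $3$-Lipschitz function $\Delta_*$ needs length $1/60$ to climb from $1/5$ to $1/4$. This proves (2).

For (3), suppose that $x$ is near a strand of the class $\mathcal A$, and put $\Delta_{\mathcal A}=\min_{w\in\mathcal A}\Delta_w$. Then $\Delta_{\mathcal A}(x)\le1/4$ and $\Delta_{\mathcal A}(x')\ge r-1/4\ge r/2$. The part of $[x,x']$ on which $1/4<\Delta_{\mathcal A}<r/2$ thus has length at least $(r/2-1/4)/3\ge r/12$. On this part $\Delta_*=\Delta_{\mathcal A}$, so it lies in $Z$ by \eqref{eq:inmoat}.
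\end{proof}

\subsection{Cubes on which time runs slowly}
Call $Q\in\calQ$ \emph{slow} if $|e_Q|<h^{-2}$, and \emph{fast} otherwise. Slow cubes cover few points.

\begin{lemma}\label{lem:slow}
The part of $\Omega$ lying in slow cubes has volume $\lesssim V/\sqrt h$.
\end{lemma}

\begin{proof}
Divide each slow cube into cubes $Q'$ of side $a=KW/h$. Call a pair $(x,x')\in Q'\times Q'$ \emph{exceptional} if
\[\calH^1([x,x']\cap Z)\ge W/24\quad\text{or}\quad\int_{[x,x']}\omega\,d\calH^1\ge ah^{-2}.\]
Apply \eqref{eq:fubini} and Markov's inequality for each value of $x'-x$, and integrate over these values. The exceptional pairs in all the $Q'$ have total measure
\[\lesssim a^m\Big(\frac{aV}{KW}+\frac{h^2V}{\sqrt K}\Big)\lesssim\frac{a^mV}h .\]

Suppose that $x,x'\in\Omega\cap Q'$ and that $(x,x')$ is not exceptional. By Lemma \ref{lem:moat}(1), their indices have the same first $k-1$ letters. By Lemmas \ref{lem:strands}(a) and \ref{lem:moat}(3), their $k$th letters have the same copy. By \eqref{eq:affine}, their times differ by $\lesssim ah^{-2}$, and their $z$-coordinates differ by $\lesssim a$. So \eqref{eq:count} shows that, for fixed $x$, the set of such $x'$ has volume
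\[\lesssim\delta^m\cdot\frac{ah^{-2}}\delta\Big(\frac a\delta\Big)^{m-2}\frac{KW}\delta=\frac{a^m}h .\]
Consequently $\sum_{Q'}|\Omega\cap Q'|^2\lesssim a^mV/h$. There are at most $V/a^m$ cubes $Q'$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Counting pairs}
For a fast cube $Q$, choose a unit vector $\xi_Q$ in the kernel of the $(m-1)\times m$ matrix $A_Q$, and put
\[v_Q=2\ell e_Q/|e_Q|^2,\qquad\text{so that}\quad e_Q\cdot v_Q=2\ell\quad\text{and}\quad|v_Q|\le2\ell h^2 .\]
Translation by $v_Q$ should carry an entrance to the next exit, while motion along $\xi_Q$ should leave $G$ nearly unchanged. Accordingly, call $x\in2Q$ \emph{steady} if, for all $|\tau|\le K\rho$,
\begin{equation}\label{eq:steady}
|G(x+\tau\xi_Q)-G(x)|\le\frac\ell{10}\quad\text{and}\quad|g(x+v_Q+\tau\xi_Q)-g(x)-2\ell|\le\frac\ell{10}.
\end{equation}
All the points appearing here lie in $3Q$.

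From now on, cells have level $k$. A cell $\calC$ is specified by a word $u\in\calW^{k-1}$, a copy $c$, an interval $[4\ell j,4\ell(j+1))$ for $t$, and a cube $I$ for $z$. A \emph{ticket} is a triple $\theta=(\calC,\alpha,\beta)$ consisting of a cell, an entrance, and an exit. For a fast cube $Q$ with $u_Q=u$, let $Y(Q,\theta)$ be the set of steady $x\in2Q$ such that
\begin{itemize}
\item $|g(x)-4\ell j|\le\ell/4$, and the $z$-component of $f(x)$ is within distance $\ell$ of $I$;
\item $x$ is near a strand with copy $c$ and entrance $\alpha$;
\item $x+v_Q$ is near a strand with copy $c$ and exit $\beta$.
\end{itemize}
If $u_Q\ne u$, let $Y(Q,\theta)=\emptyset$. Call $\theta$ \emph{heavy} if, for some fast $Q$, the set $Y(Q,\theta)$ fills at least half of the volume of some ball of radius $\ell/8$.

\begin{lemma}\label{lem:heavy}
The number of heavy tickets is $\lesssim V/(K\rho\,\ell^{m-1})$.
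\end{lemma}

\begin{proof}
Fix a fast cube $Q$. The hyperplanes $x\cdot\xi_Q\in K\rho\,\zz$ cut the lines parallel to $\xi_Q$ into segments $\sigma$ of length $K\rho$. Let $\nu_Q$ be the natural measure on the segments that meet $2Q$: we count the segments on each line and integrate over $\xi_Q^\perp$. Let $n(\sigma)$ be the number of tickets $\theta$ such that $\sigma$ meets $Y(Q,\theta)$. We claim that
\begin{equation}\label{eq:nsigma}
n(\sigma)\lesssim1+\rho^{-1}\big(\calH^1(\sigma\cap Z)+\calH^1((\sigma+v_Q)\cap Z)\big).
\end{equation}

We may suppose that $\sigma$ meets some $Y(Q,\theta_0)$. Let $[4\ell j,4\ell(j+1))$ be the time interval of $\theta_0$. By \eqref{eq:steady},
\[|g-4\ell j|\le\ell/2\ \text{ on }\sigma,\qquad|g-4\ell j-2\ell|\le\ell/2\ \text{ on }\sigma+v_Q,\]
and $G(\sigma)$ has diameter at most $\ell/5$. So the tickets counted by $n(\sigma)$ share the word $u_Q$ and the integer $j$, and involve $\lesssim1$ cubes $I$. It remains to count the triples $(c,\alpha,\beta)$ that occur. Choose a witnessing point of $\sigma$ for each triple, and order these points along $\sigma$. If $x$ and $x'$ are consecutive, then their triples differ in $(c,\alpha)$ or in $(c,\beta)$. By Lemmas \ref{lem:strands}(c),(d) and \ref{lem:moat}(3), either $[x,x']$ or $[x,x']+v_Q$ spends length at least $\rho/48$ in $Z$. This proves \eqref{eq:nsigma}.

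Integrating \eqref{eq:nsigma} and using \eqref{eq:scale}, we obtain
\[\sum_{Q\text{ fast}}\int n\,d\nu_Q\lesssim\sum_{Q}\Big(\frac{|3Q|}{K\rho}+\frac{|3Q\cap Z|}\rho\Big)\lesssim\frac V{K\rho}.\]
A set that fills half of a ball of radius $\ell/8$ projects onto a subset of $\xi_Q^\perp$ of measure $\gtrsim\ell^{m-1}$. Hence each heavy ticket contributes $\gtrsim\ell^{m-1}$ to the left side.
\end{proof}

For a cell $\calC$, let $\Pi(\calC)$ be the set of pairs $(\alpha,\beta)$ such that $(\calC,\alpha,\beta)$ is heavy. Call an index in $\calC$ \emph{unserved} if its time lies in $4\ell\zz+[0,\ell/16)$ and $\Pi(\calC)$ does not serve the wire of its $k$th letter. Let $\mathcal U$ be the set of all unserved indices.

\begin{lemma}\label{lem:unserved}
$\PP(F\cap\mathcal U)\lesssim L^m/\sqrt h$.
\end{lemma}

\begin{proof}
Let $Q$ be fast and write $v=v_Q$ and $\xi=\xi_Q$. For $x\in Q$ and $|x'-x|\le\ell/8$, call $(x,x')$ \emph{good} if $x'$ is steady and the path with successive vertices
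\[x',\quad x,\quad x+v,\quad x'+v\]
spends length less than $1/60$ in $Z$. Call $x$ \emph{regular} if $(x,x')$ is good for at least half of the points $x'$ in the ball of radius $\ell/8$ about $x$.

If $x'$ is not steady, then by \eqref{eq:affine} the integrals of $\omega$ over $[x',x'+v]$, over $[x'-K\rho\xi,x'+K\rho\xi]$, and over the translate of the latter segment by $v$ add up to at least $\ell/20$. Apply \eqref{eq:fubini} and Markov's inequality for each value of $x'-x$, and average over these values. By \eqref{eq:balance}, the points of fast cubes that are not regular have total volume
\[\lesssim\frac{K\rho+\ell h^2}\ell\cdot\frac V{\sqrt K}+\frac{\ell h^2V}K\lesssim\frac V{h^2}.\]

In view of Lemma \ref{lem:slow} and \eqref{eq:volume}, it now suffices to show that the index of a regular point $x\in\Omega\cap Q$ is not in $\mathcal U$. Let this index have cell $\calC$ and $k$th letter $(c,i)$. We may assume that its time lies in $4\ell j+[0,\ell/16)$ for an integer $j$. By Lemma \ref{lem:moat}(1), $x$ is near $(c,i)$.

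Let $(x,x')$ be good. By Lemma \ref{lem:moat}(2), each vertex of the path is near some strand. We apply Lemma \ref{lem:moat}(3) to its three edges. On $[x,x+v]$, Lemma \ref{lem:strands}(b) shows that $x+v$ is near a strand $(c,i')$ with $i'$ in the junction of $i$. Fix such an $i'$, independently of $x'$. Since $g$ is $1$-Lipschitz and $x'$ is steady,
\[|g-4\ell j|\le\frac\ell4\ \text{ on }[x,x'],\qquad|g-4\ell j-2\ell|\le\frac\ell4+\frac\ell{10}+\frac\ell8<\frac\ell2\ \text{ on }[x,x']+v.\]
By Lemma \ref{lem:strands}(c),(d), it follows that $x'$ is near a strand with copy $c$ and entrance $\alpha_i$, and that $x'+v$ is near a strand with copy $c$ and exit $\beta_{i'}$. Thus $x'\in Y(Q,\theta)$ for $\theta=(\calC,\alpha_i,\beta_{i'})$. Because $x$ is regular, $\theta$ is heavy. Hence $\Pi(\calC)$ serves $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(1)]
Call a cell \emph{crowded} if $\#\Pi(\calC)>\Gamma W/\rho$. By \eqref{eq:count}, each cell has probability $(4\ell)^{m-1}KW/s^m$. By Lemma \ref{lem:heavy}, the union $\mathcal K$ of the crowded cells satisfies
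\[\PP(\mathcal K)\lesssim\frac V{K\rho\,\ell^{m-1}}\cdot\frac\rho{\Gamma W}\cdot\frac{\ell^{m-1}KW}{s^m}\lesssim\frac{L^m}\Gamma .\]
Within a cell, the time and the wire of the $k$th letter are independent and uniformly distributed. Since the switchboard is tangled, $\mathcal U$ occupies at least a fraction $\epsilon/64$ of every cell that is not crowded. Moreover, $\mathcal U$ is a union of cells of level $k+1$, because $64\mid\Lambda$. Therefore
\[\PP(F\cap\mathcal U)=\EE[F_{k+1}\mathbf 1_{\mathcal U}]\ge\frac\epsilon{64}\big(\PP(F)-\PP(\mathcal K)\big)-\EE|F_{k+1}-F_k|.\]
The last expectation is $\lesssim K^{-1/2}\le h^{-8}$ by \eqref{eq:scale}. Now Lemma \ref{lem:unserved} gives \eqref{eq:goal}.
\end{proof}

\section{Sufficient condition for covering}\label{sec:sufficient}

\begin{proof}[Proof of Theorem \ref{thm:D}(2)]
We return to the units of Section \ref{sec:construction}. Let $\pi$ witness that the switchboard is short. For $w=(c,i)$, define $\psi_w$ by \eqref{eq:phi} with $\beta_{\pi(i)}$ in place of $\beta_i$, and let $\Psi_u(t)=\sum_j\lambda_j\psi_{w_j}(t/\lambda_j)$ for a word $u$. On each interval $[j\ell,(j+1)\ell]$, the family $(\psi_w)$ is a permutation of the family $(\varphi_w)$. Consequently every point of $E^*$ can be written as
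\begin{equation}\label{eq:rep}
(t,z,\Psi_{\mathbf w}(t)+b),\qquad\text{with }t\notin\ell\zz\text{ and }|\Psi'_{\mathbf w|k}(t)|\le1\text{ for all }k.
\end{equation}

We next arrange the pairs $(\mathbf w,b)$ along an interval. In the supremum norm, the functions $\psi_w$ of one copy lie on a closed tour of length at most $W$. Going through the $B\times B$ grid of copies row by row, and then returning, gives a cyclic order on $\calW$ of length at most $3B^2W$. In the same way, $\calG$ has a cyclic order of length at most $2\delta\,\#\calG=2KW/S$. Choose first elements, order $\calW^K\times\calG$ lexicographically, and give this set the distance
\[D\big((\mathbf w,b),(\mathbf w',b')\big)=\sum_{k=1}^K\lambda_k\sup|\psi_{w_k}-\psi_{w'_k}|+|b-b'|.\]
Let $\kappa(\mathbf w,b)$ be the sum of the distances between consecutive elements, from the first element up to $(\mathbf w,b)$. The $k$th letter runs through its cycle at most $\Lambda^{k-1}$ times, and $b$ does so at most $\Lambda^K$ times. Hence
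\[0\le\kappa\le\sum_{k=1}^K\Lambda^{k-1}\lambda_k\cdot3B^2W+\Lambda^K\cdot\frac{2KW}S=5s.\]

Send $(t,z,\kappa(\mathbf w,b))\in[0,5s]^m$ to the point \eqref{eq:rep}. To estimate the Lipschitz constant, take a second such point, with data $t',z',\mathbf w',b'$. Let $k$ be the largest element of $\{1,\dots,K\}$ with $|t-t'|\le\ell\lambda_k$, or $k=0$ if there is none. Each $\psi_w$ has oscillation at most $2R$, and if $k<K$, then
\[\sum_{j>k}2R\lambda_j\le4R\lambda_{k+1}\le\ell\lambda_{k+1}<|t-t'|.\]
So the terms with $j>k$ contribute at most $|t-t'|+\sum_{j>k}\lambda_j\sup|\psi_{w_j}-\psi_{w_j'}|$ to $|\Psi_{\mathbf w}(t)-\Psi_{\mathbf w'}(t')|$.

If $k\ge1$, the closed intervals of level $k$ containing $t$ and $t'$ share a point $t''$ between $t$ and $t'$. The function $\Psi_{\mathbf w|k}$ is $1$-Lipschitz on the first interval, and $\Psi_{\mathbf w'|k}$ is $1$-Lipschitz on the second. Comparing them at $t''$ gives
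\[|\Psi_{\mathbf w|k}(t)-\Psi_{\mathbf w'|k}(t')|\le|t-t'|+\sum_{j\le k}\lambda_j\sup|\psi_{w_j}-\psi_{w'_j}|.\]
Adding the two estimates and using the triangle inequality for $D$, we find
\[|\Psi_{\mathbf w}(t)+b-\Psi_{\mathbf w'}(t')-b'|\le2|t-t'|+|\kappa(\mathbf w,b)-\kappa(\mathbf w',b')|.\]
Thus our map is well defined and $4$-Lipschitz. Kirszbraun's theorem extends it to $[0,5s]^m$. Hence $\LL_m(E^*)\le20s$ and $\LL_m(E)\le20/m\le10$.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}

We start from the following form of the hardness of the hitting set problem. Its derivation from \cite{MR10} is given in the appendix.

\begin{lemma}\label{lem:hitting}
For every $A\ge1$ there are an integer $D$ and a polynomial time algorithm with the following property. From a $3$-CNF formula with $\nu$ clauses, the algorithm produces a positive integer $q\le\nu^{1+o(1)}$, a set $U$, and an indexed family $\calT$ of nonempty subsets of $U$, each of size at most $D$, such that $\#U\le Dq$, $\#\calT\le Dq$, and:
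\begin{enumerate}
\item if the formula is satisfiable, then some set of $q$ points meets every member of $\calT$;
\item otherwise, every set of at most $Aq$ points misses at least $q$ members of $\calT$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Switchboards from formulas]\label{lem:boards}
For every $\Gamma\ge1$ there is $\epsilon>0$ such that a $3$-CNF formula with $\nu$ clauses can be converted in polynomial time into a switchboard with $W\le\nu^{O(1)}$, which is short if the formula is satisfiable and $(\Gamma,\epsilon)$-tangled otherwise. We may arrange either of the following:
\begin{enumerate}
\item[(i)] $d\le\nu^{O(1)}$, and $R$ is bounded in terms of $\Gamma$;
\item[(ii)] $d\ge2$ is any prescribed constant, and $R\le\nu^{1/d+1/(d-1)+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:hitting} with $A=20\Gamma$, and put $P=D^2q$. There is one junction for each pair $(a,T)\in\{1,\dots,D^2\}\times\calT$. It has $\#T$ wires, so $S\le D^2P$. Its exits are the vectors $\rho\gamma_u$, $u\in T$, where the points $\gamma_u\in\zz^d$, $u\in U$, are distinct. Its entrances, assigned to the wires in any order, are the \emph{marked} entrance $\rho ae_1$ and the \emph{spare} entrances $-\rho je_1$ for $0\le j\le\#T-2$. Thus (S2) holds.

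We now choose the points $\gamma_u$, the positions $\zeta$, and a positive integer $M\ge\max|\zeta|$. Then we set $\rho=8D^2M$.

In case (i), let the $\gamma_u$ and the positions of the junctions be distinct standard basis vectors other than $e_1$, and let $M=1$. Then (S3) holds by orthogonality.

In case (ii), let the $\gamma_u$ be the first $\#U$ points of a path that starts at $0$ and visits each point of $\{0,\dots,\lceil(\#U)^{1/d}\rceil\}^d$ once, moving by unit steps. Choose the positions one at a time from $\{1,\dots,M_0\}^d$. To ensure that they are distinct and satisfy (S3), it is enough to keep each new position at distance at least $1$ from at most $2D^2$ lines or points for each earlier junction. These lines do not depend on $\rho$, and each excludes $O_d(M_0)$ grid points. As there are at most $D^3q$ junctions, the choice succeeds for some $M_0=O_{d,D}(q^{1/(d-1)})$. Take $M=dM_0$.

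In both cases, let $R$ be the least integer bounding the norms of all entrances and exits. Then $\rho\le R\le P\rho$, condition (S1) holds, and $R$ obeys the bound in (i) or (ii). Since $S\le P\rho$, we may take $W$ to be a multiple of $S$ in $[9P\rho,10P\rho]$. This completes the switchboard. Note that in both cases $U$ can be ordered so that consecutive points $\gamma_u$ are at most $2$ apart.

Suppose that a set $X\subset U$ of size $q$ meets every $T$. At each junction, let $\pi$ match the marked entrance with an exit $\rho\gamma_u$, $u\in X$. Consider the following closed walk in the space of pairs $(\alpha,\beta)$. Keeping $\alpha=0$, pass through all the points $\rho\gamma_u$ and return. At each $u\in U$, make one round trip through the spare entrances. At each $u\in X$, also make one round trip through the marked entrances. This walk visits every pair $(\alpha_i,\beta_{\pi(i)})$, and its length is at most
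\[4\rho\,\#U+2D\rho\,\#U+2D^2\rho q\le8P\rho .\]
Order the wires by the first visit to their pairs. The changes of position add at most $2MS\le P\rho$ to the length. So the switchboard is short.

Suppose instead that the formula is unsatisfiable, and let $\#\Pi\le\Gamma W/\rho\le10\Gamma D^2q$. For at least $D^2/2$ values of $a$, the set $X_a=\{u:(\rho ae_1,\rho\gamma_u)\in\Pi\}$ has at most $20\Gamma q$ elements, and therefore misses at least $q$ members $T$ of $\calT$. At each such junction $(a,T)$, the wire with the marked entrance is not served. This gives at least $P/2\ge S/(2D^2)$ wires, and we may take $\epsilon=1/(2D^2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Given $m$, $L$, and $\eta$, first choose $\Gamma\ge1$ with $C_mL^m/\Gamma\le\eta/2$. Let $\epsilon$ be given by Lemma \ref{lem:boards}. Then choose an admissible $h$ with $C_mL^m/(\epsilon\sqrt h)\le\eta/2$. None of these constants depends on the formula. Lemma \ref{lem:boards} followed by Theorem \ref{thm:D} turns satisfiable formulas into coverable sets, and unsatisfiable formulas into $(L,\eta)$-elusive sets.

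In case (i), $K=R^2h^{16}$ is bounded, so the reduction runs in polynomial time. This proves Theorem \ref{thm:A}.

For Theorem \ref{thm:B}, use case (ii) with $d=n-m+1\ge5$. Put $a_d=d(d-1)/(4d-2)$, so $a_d\ge10/9$. Then $E\subset\rr^n$ and
\[K\le\nu^{2/d+2/(d-1)+o(1)}=\nu^{1/a_d+o(1)}.\]
Hence the running time of the reduction, and the length $N$ of its output, are at most $\exp(\nu^{1/a_d+o(1)})$. An algorithm running in time $\exp(O((\log N)^a))$ with $1\le a<a_d$ would then decide satisfiability in time $\exp(\nu^{a/a_d+o(1)})=2^{o(\nu)}$, contrary to ETH.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\begin{proof}
In each case we find a polynomial time algorithm that contradicts Theorem \ref{thm:A} or \ref{thm:B}. Let $\tilde J$ be computable in polynomial time, with $J/c\le\tilde J\le cJ$.

(1) Let $A<\infty$ bound $J$ on coverable sets. Accept $E$ when $\tilde J(E)\le cA$. Every coverable set is accepted. The accepted sets satisfy $J\le c^2A$, so there is $L\ge10$ such that they all satisfy $\LL_m<L$. Thus every $(L,1/2)$-elusive set is rejected.

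(2) We check that $E\mapsto J(E\cup\{0\})$ is a function as in (1). Observe first that
\begin{equation}\label{eq:subadd}
\LL_m\Big(\bigcup_iE_i\Big)\le(1+2\sqrt m)\sum_i\LL_m(E_i)\qquad\text{if every $E_i$ contains }0.
\end{equation}
Indeed, cover $E_i$ by a $1$-Lipschitz map on a cube of side $L_i$. This map is bounded by $\sqrt mL_i$. Place the cubes in a row, with a margin $\sqrt mL_i$ on both sides of the $i$th cube. The combined map is $1$-Lipschitz, and Kirszbraun's theorem gives \eqref{eq:subadd}. The same theorem shows that $\LL_m(E\cup\{0\})\le C_m'(1+\LL_m(E))$ for $E$ in the unit ball.

Now let $E_1,E_2,\dots$ be inputs containing $0$, and let $E_\infty=\bigcup_i2^{-i}E_i$, a compact set. If $\LL_m(E_i)$ is bounded and $J(E_i)\ge4^i$, then $\LL_m(E_\infty)<\infty$ by \eqref{eq:subadd}, while $J(E_i)\le C2^iJ(E_\infty)$ forces $J(E_\infty)=\infty$. If $J(E_i)$ is bounded and $\LL_m(E_i)\ge4^i$, then $J(E_\infty)\le C^2\sum_i2^{-i}J(E_i)<\infty$, while $\LL_m(E_\infty)=\infty$. Both are impossible. So $J$ and $\LL_m$ are bounded on the same families of inputs containing $0$, as required.

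(3) Take $A$ from (a) with $L=10$. Accept $E$ when $\tilde J(\mu_E,x)\le cA$ for at least half of the points $x\in E$. Every coverable set is accepted. By (b), applied to $c^2A$, there are $L$ and $\eta$ such that no accepted set is $(L,\eta)$-elusive.
\end{proof}

\begin{remark}\label{rem:NP}
If $\mathrm P=\mathrm{NP}$, then $\LL_m$ is efficient. By Kirszbraun's theorem, $\LL_m(E)\le L$ exactly when there are points $x_p\in[0,1]^m$ with $|p-p'|\le L|x_p-x_{p'}|$ for all $p,p'\in E$. Only values of $L$ between $\diam E/\sqrt m$ and $\#E\cdot\diam E$ matter. For these, the $x_p$ can be rounded to polynomially many bits at the cost of doubling $L$. So polynomially many questions in NP determine $\LL_m(E)$ within a constant factor. Thus, for each $m\ge2$, \emph{an efficient quantity comparable to $\LL_m$ exists in Hilbert space if and only if $\mathrm P=\mathrm{NP}$.}
\end{remark}

\begin{remark}
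Theorem \ref{thm:A} also limits criteria that take a supremum over test objects, such as measures, packings, or Lipschitz functions, even when the supremum is hard to compute. Suppose that, for some $L$ and $\eta$, every $(L,\eta)$-elusive subset of $\ell^2$ has an obstruction of polynomial size that can be checked in polynomial time, and that no coverable set has one. Our reduction then gives short proofs of unsatisfiability, so $\mathrm{NP}=\mathrm{coNP}$.
\end{remark}

\appendix
\section{}

We include the standard derivation of Lemma \ref{lem:hitting}, which follows Lund and Yannakakis \cite{LY94}, in order to keep track of the sizes.

A \emph{projection game} consists of a bipartite graph with sides $X$ and $Y$, alphabets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_e:\Sigma_X\to\Sigma_Y$ for each edge $e$. A labeling of the vertices \emph{satisfies} $e=(x,y)$ if $\pi_e$ sends the label of $x$ to the label of $y$. The \emph{value} of the game is the largest fraction of the edges satisfied by one labeling. The graph is \emph{biregular} if the degree is constant on each side.

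\begin{theorem}[Moshkovitz and Raz \cite{MR10}]\label{thm:MR}
For every $\sigma>0$ there is a polynomial time algorithm that converts a $3$-CNF formula with $\nu$ clauses into a projection game on a biregular graph with at most $\nu^{1+o(1)}$ edges. The degrees and the sizes of the alphabets are bounded in terms of $\sigma$. The value is $1$ if the formula is satisfiable, and at most $\sigma$ otherwise.
\end{theorem}

For the formulation with biregular graphs of bounded degree, see \cite{M15}, or \cite[Theorem 3.1]{KM26}, where the size is even quasi-linear.

\begin{proof}[Proof of Lemma \ref{lem:hitting}]
Apply Theorem \ref{thm:MR} with $\sigma<1/(8(A+1)^2)$. Replace each vertex by as many clones as its degree, and each edge by all edges between the corresponding clones. The value is unchanged, as one sees by giving each original vertex the label of a random clone. The new graph is regular of bounded degree and has $\#X=\#Y$.

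Let $q=\#X+\#Y$ and $U=(X\times\Sigma_X)\sqcup(Y\times\Sigma_Y)$. For each edge $e=(x,y)$ and each $\Xi\subset\Sigma_Y$, include in $\calT$ the nonempty set
\[T(e,\Xi)=\{(x,a):\pi_e(a)\in\Xi\}\cup\{(y,b):b\notin\Xi\}.\]
The size bounds hold with $D$ depending only on $A$. A labeling that satisfies all edges gives $q$ points meeting every $T(e,\Xi)$. This proves (1).

Suppose that a set of at most $Aq$ points misses fewer than $q$ members of $\calT$. Enlarge it to a set of at most $(A+1)q$ points that meets them all. This set assigns a list of labels $\Xi_v$ to each vertex $v$. For an edge $e=(x,y)$, the set meets $T(e,\Xi_y)$, so $\pi_e(a)\in\Xi_y$ for some $a\in\Xi_x$. The average of $\#\Xi_x+\#\Xi_y$ over the edges is at most $2(A+1)$. Hence $\#\Xi_x\cdot\#\Xi_y\le4(A+1)^2$ for at least half of the edges. Independent uniform choices from the lists then satisfy an expected fraction at least $1/(8(A+1)^2)>\sigma$ of the edges. So the formula is satisfiable, which proves (2).
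\end{proof}

\end{document}
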